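\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\BG}{\mathcal{B}\mathfrak{G}}
\newcommand{\Gred}{\mathfrak{G}_{red}}
\newcommand{\Guni}{\mathfrak{G}_{uni}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\UHol}{\mathrm{UHol}}
\newcommand{\RHol}{\mathrm{RHol}}
\newcommand{\Hom}{\mathrm{Hom}}
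\newcommand{\Hhid}{H^2_{\mathrm{hid}}}
\newcommand{\Red}{\mathcal{R}ed}

\title{Universal Surface Holonomy and the\\ Reconstruction of Non-Abelian Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf attach a reduced surface holonomy to a connection on a non-abelian gerbe and a marked closed surface, and ask whether the mapping class group acts trivially on it. We show that it does. We determine, for every Lie 2-group, the finest surface holonomy that is invariant under gauge transformations and under reparameterizations of degree one. Then we decide whether a connection can be recovered from its unreduced holonomy around closed oriented surfaces, as it can for circle gerbes. In general it cannot. We compute the ambiguity, and we characterize the Lie 2-groups for which it vanishes on all closed manifolds. Under mild finiteness assumptions the condition is that the automorphism group of the unit object is connected, that it is acted on through a finite group, and that its fundamental group is a direct summand of a permutation lattice.
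\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The holonomy of a connection on a circle gerbe has two basic properties. It does not depend on how a closed oriented surface is parameterized, and it determines the gerbe with its connection up to isomorphism \cite{CS,MP,BTW}. The second property is the two-dimensional version of a familiar fact about principal bundles \cite{Ba}.

For non-abelian gerbes much less is known. Let $\G$ be the Lie 2-group of a smooth crossed module $(G,H,t,\alpha)$. Schreiber and Waldorf \cite{SW} describe connections on $\G$-gerbes by transport 2-functors, and define a \emph{reduced surface holonomy} with values in the abelian group $\Gred=H/[G,H]$. It requires a marking of the surface. Their main result about it \cite[Theorem 5.3.2]{SW} says that it depends only on the isomorphism class of the transport 2-functor and on the equivalence class of the marking. They leave open whether the resulting action of the mapping class group is trivial. For spheres, where this question does not arise, finer invariants were found by Faria Martins and Picken \cite{FMP} and by Parzygnat \cite{Pa}. The Wilson tori of \cite{FMP} depend on a mapping class.

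In the present article we determine to what extent the two properties of circle gerbes hold for an arbitrary Lie 2-group. The answers are given in terms of the group and the module
\begin{equation*}
Q:=G/t(H)\quad\text{and}\quad A:=\ker(t),
\end{equation*}
and of the classifying space $K$ of the discrete 2-group underlying $\G$. This space has $\pi_1K=Q$ and $\pi_2K=A$.

Section \ref{sec:uni} concerns the first property. We define a \emph{universal surface holonomy}, which needs no marking. Its value is a conjugacy class of pairs $(\Gamma,c)$, where $\Gamma\subseteq Q$ is a finitely generated subgroup and $c$ is a second homology class of the corresponding covering of $K$. We prove:
\begin{enumerate}[(i)]
\item Every surface holonomy that is invariant under isomorphisms and under maps of degree one between surfaces is a function of the universal one, in a unique way (Theorem \ref{th:uni}).
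\item The reduced surface holonomy is such a function. So it is independent of the marking, and the mapping class group acts trivially on it (Theorem \ref{th:red}).
\item If $Q$ is finite and the genus is large, the universal surface holonomy classifies $\G$-gerbes with connection on a surface up to orientation-preserving diffeomorphisms (Theorem \ref{th:finite}).
\end{enumerate}

Section \ref{sec:rec} concerns the second property. Here we use all gauge-invariant information carried by parameterized closed oriented surfaces, with a frame at a base point as in \cite{Ba}. We prove:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item The framed gerbes on a connected manifold $M$ that share the holonomy of a given one form a torsor for an explicit subgroup of $H^2(\pi_1M,A)$ (Theorem \ref{th:fibre}).
\item Holonomy determines $\G$-gerbes with connection on all closed manifolds if and only if $A$ is a pure $\Z Q$-submodule of $\U^{X}$ for some $Q$-set $X$ (Theorem \ref{th:rec}).
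\item Suppose $\pi_0G$ is finite and $\pi_0A$ is finitely generated. Then this happens if and only if $A$ is connected, $G$ acts on $A$ through a finite group, and $\pi_1A$ is a direct summand of a permutation lattice for that group (Theorem \ref{th:explicit}).
\end{enumerate}
For instance, reconstruction is possible when a symmetric group permutes the factors of $\U^n$. It is impossible for the automorphism 2-group of the circle and for the Poincar\'e 2-group.

We borrow several ideas. The bordism argument behind (i) is that of Livingston's stable classification of surface symmetries \cite{Li}, in the form given by Dunfield and Thurston \cite{DT}; see also \cite{Zi}. For an ordinary finite group, (iii) is their theorem. Flat 2-group bundles on surfaces have been classified by their holonomy in \cite{BCM,CLS}, and Proposition \ref{prop:surface} is the version of this that we need. The passage to permutation lattices in (vi) uses a construction from the theory of algebraic tori \cite{CTS}.

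Two limitations should be stated. As in \cite{SW}, all connections are fake-flat; we do not treat the adjusted connections of \cite{Wa}. Further, we do not classify mapping class group orbits in small genus or for infinite $Q$. Already for $H=1$ this would mean classifying the orbits on $\Hom(\pi_1S,G)/G$.

\section{Transport 2-Functors and Classifying Spaces}

The aim of this section is to turn questions about transport 2-functors into questions about homotopy classes of maps.

\subsection{Conventions}\label{sec:conv}

Lie groups are finite-dimensional and second countable. A \emph{surface} is closed, connected and oriented. Manifolds $M$ are connected, and spaces carry base points when needed. The abelian Lie group $A$ is written additively, and $\alpha$ makes it a module for the abstract group $Q$. For $\Gamma\subseteq Q$ we write $A_\Gamma$ for the coinvariants. Homology has integer coefficients.

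We use the terminology of \cite{SW}. The path 2-groupoid $\Pt(M)$ consists of points, thin homotopy classes of paths, and thin homotopy classes of bigons. In its quotient $\Pi_2(M)$ homotopic bigons are identified. A 2-functor need not be strict, and its compositors are denoted by $c_{f,g}$; smooth 2-functors are strict. In \cite[Theorem 5.3.2]{SW} the target 2-category is equivalent to $\BG$, and by \cite[Section 3.3.1]{SW} we may take it to be $\BG$. The isomorphism classes of transport 2-functors $\Pt(M)\to\BG$ form the differential non-abelian cohomology $\hat H^2(M,\G)$ \cite[Theorem 4.1.6]{SW}.

The nerve $N\mathcal C$ of a strict 2-groupoid $\mathcal C$ has the objects as vertices, the 1-morphisms as edges, the 2-morphisms $\sigma\colon g\circ f\Rightarrow h$ as triangles, and commutative tetrahedra in dimension three. We write $|\mathcal C|$ for its realization. The following facts are standard \cite{MS,No}.
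\begin{enumerate}[(N1)]
\item $N\mathcal C$ is a Kan complex. Its $\pi_1$ at $x$ consists of the 2-isomorphism classes of 1-morphisms $x\to x$, its $\pi_2$ consists of the automorphisms of $\id_x$, and its higher homotopy groups vanish.
\item Every 2-functor $F\colon\mathcal C\to\mathcal D$ is equivalent to one with identity unitors, and then induces a simplicial map by $\sigma\mapsto F(\sigma)\bullet c_{f,g}$. This is a bijection, compatible with composition, from pseudonatural equivalence classes of 2-functors to homotopy classes of maps $|\mathcal C|\to|\mathcal D|$.
\end{enumerate}
If $R$ is an abelian group and $\mathcal D=\mathcal{BB}R$, the formula in (N2) is a normalized 2-cocycle. It defines a class $[F]\in H^2(|\mathcal C|,R)$.

Ignoring all smooth structures, we put
\begin{equation*}
K:=|\BG|\quad\text{and}\quad \PP M:=|\Pt(M)|.
\end{equation*}
Then $\pi_1K=Q$, $\pi_2K=A$ and $\pi_1(\PP M)=\pi_1M$. We denote by $K_\Gamma$ the covering of $K$ with fundamental group $\Gamma\subseteq Q$. Obstruction theory for the fibration $K_\Gamma\to B\Gamma$ gives one more fact.
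\begin{enumerate}[(N1)]
\setcounter{enumi}{2}
\item Let $Y$ be a connected CW complex and $\rho\colon\pi_1Y\to\Gamma$ a homomorphism. The set of based homotopy classes of maps $Y\to K_\Gamma$ inducing $\rho$ is empty or a torsor for $H^2(Y,A)$, with coefficients twisted by $\rho$. The action is natural in $Y$.
\end{enumerate}

\subsection{Automatic Smoothness}

We show that the smoothness conditions of \cite{SW} restrict only the local form of a 2-functor. The argument is a variant of the proof of \cite[Theorem 3.2.2]{SW}.

\begin{lemma}\label{lem:smooth}
Let $F,F'\colon\Pt(\R^n)\to\BG$ be smooth 2-functors. Every pseudonatural transformation $F\to F'$ is isomorphic to a smooth one. Every modification between smooth pseudonatural transformations $F\to F'$ is smooth.
\end{lemma}

\begin{proof}
A transformation $\eta$ has components $\eta(x)\in G$ and $\eta(\gamma)\colon\eta(y)F(\gamma)\Rightarrow F'(\gamma)\eta(x)$ for $\gamma\colon x\to y$. Let $l_x\colon 0\to x$ be the straight path, with a fixed choice of sitting instants, and put
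\begin{equation*}
\eta'(x):=F'(l_x)\,\eta(0)\,F(l_x)^{-1}.
\end{equation*}
This is smooth in $x$. Whiskering $\eta(l_x)$ with $F(l_x)^{-1}$ gives 2-isomorphisms $\eta(x)\Rightarrow\eta'(x)$. Conjugating $\eta$ by these, we obtain an isomorphic transformation $\eta'$ with $\eta'(l_x)=\id$. Compatibility with composition gives $\eta'(l_y\circ l_x^{-1})=\id$.

Linear interpolation defines a bigon $\Sigma_\gamma\colon\gamma\Rightarrow l_y\circ l_x^{-1}$ that depends smoothly on $\gamma$. Naturality with respect to this bigon reads
\begin{equation*}
\eta'(\gamma)=(F'(\Sigma_\gamma)\circ\id_{\eta'(x)})^{-1}\bullet(\id_{\eta'(y)}\circ F(\Sigma_\gamma)).
\end{equation*}
Hence $\eta'$ is smooth. Finally, a modification $m\colon\eta_1\Rightarrow\eta_2$ satisfies
\begin{equation*}
m(x)\circ\id_{F(l_x)}=\eta_2(l_x)^{-1}\bullet(\id_{F'(l_x)}\circ m(0))\bullet\eta_1(l_x),
\end{equation*}
so it is smooth if $\eta_1$ and $\eta_2$ are.
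\end{proof}

\begin{proposition}\label{prop:smooth}
A 2-functor $\Pt(M)\to\BG$ is a transport 2-functor if and only if it is locally pseudonaturally equivalent to a smooth 2-functor. Two transport 2-functors are isomorphic if and only if they are pseudonaturally equivalent. In particular, $\hat H^2(M,\G)$ is a subset of $[\PP M,K]$.
\end{proposition}

\begin{proof}
The local condition is necessary, because surjective submersions have local sections. Suppose it holds. Choose such local equivalences over an open cover whose non-empty finite intersections are diffeomorphic to $\R^n$. They form a local trivialization, whose descent object $(\mathrm{triv},g,\psi,f)$ has $\mathrm{triv}$ smooth.

By Lemma \ref{lem:smooth}, $g$ is isomorphic to a smooth transformation. The functor associated to $g$ in \cite[Section 3.1]{SW} is therefore isomorphic to a smooth functor, and so is a transport functor. Under this isomorphism $\psi$ and $f$ become modifications between smooth transformations. These are smooth by the lemma, and so define morphisms of transport functors. Thus the descent object is smooth.

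Given two transport 2-functors, trivialize both over one such cover. The same reasoning applies to the descent data of any pseudonatural transformation between them, and of any modification. This proves the second claim, and the third follows from (N2).
\end{proof}

\subsection{Holonomy around Closed Surfaces}

Let $S$ be a surface. For dimensional reasons $\Pt(S)=\Pi_2(S)$. Since $\Delta^n$ is convex, $\Pi_2(\Delta^n)$ has exactly one 2-morphism between any two parallel 1-morphisms. The straight edges therefore span a canonical $n$-simplex $\iota_n$ of $N\Pi_2(\Delta^n)$, compatible with faces and degeneracies. Sending a smooth singular simplex $\sigma\colon\Delta^n\to S$ to $\sigma_*\iota_n$ is a simplicial map $e$. It defines a based homotopy class
\begin{equation*}
e_S\colon S\to\PP S,
\end{equation*}
which is natural for smooth maps between surfaces.

We orient $\Delta^2$ so that the bigon of $\iota_2$ covers it with degree $+1$; this fixes the sign of the fundamental class $[S]$. A 2-form $\omega$ on $S$ defines a strict 2-functor $I_\omega\colon\Pt(S)\to\mathcal{BB}\R$ by $\Sigma\mapsto\int\Sigma^*\omega$, and by construction
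\begin{equation}\label{eq:area}
\langle[I_\omega],(e_S)_*[S]\rangle=\int_S\omega.
\end{equation}

\begin{lemma}\label{lem:e}
The map $e_S$ induces isomorphisms on $\pi_1$, $\pi_2$ and $H_2$, and a bijection $[\PP S,K]\cong[S,K]$.
\end{lemma}

\begin{proof}
The claim for $\pi_1$ is clear. After attaching thin homotopies, an automorphism of $\id_x$ in a path 2-groupoid is represented by a bigon that is constant near the boundary of the square. So $\pi_2S\to\pi_2(\PP S)$ is onto. It is injective, trivially in positive genus and by \eqref{eq:area} for the sphere. As $\pi_3(\PP S)=0$, the map $e_S$ is 3-connected. This gives the remaining claims.
\end{proof}

For a smooth map $\phi\colon S\to M$ we put $\phi_\sharp:=\PP\phi\circ e_S\colon S\to\PP M$.

\begin{lemma}\label{lem:realize}
Every based map $S\to\PP M$ is based homotopic to $\phi_\sharp$ for some smooth based map $\phi\colon S\to M$.
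\end{lemma}

\begin{proof}
Choose a smooth triangulation of $S$ with ordered vertices, one of which is the base point. By (N1) the given map is represented by a simplicial map $v$ from this triangulation to $N\Pt(M)$. We construct $\phi$ such that $\phi_*e(\sigma)=v(\sigma)$ for all its simplices $\sigma$.

Near a vertex $p$ let $\phi$ be constant with value $v(p)$. Near an edge $\sigma$ let $\phi$ be a projection onto $\sigma$, followed by a representative of $v(\sigma)$ with sufficiently long sitting instants. The boundary loop of a triangle $\sigma$ is then null-homotopic in $M$, because $v(\sigma)$ exists. So $\phi$ extends smoothly over $\sigma$.

The 2-morphisms $\phi_*e(\sigma)$ and $v(\sigma)$ are now parallel. They differ by an automorphism of $\id_{\phi(p)}$, where $p$ is the first vertex of $\sigma$. Represent it by a bigon that is constant near the boundary. Insert this bigon into a small square in the interior of $\sigma$, within the region near $p$ where $\phi$ is constant. We can write $e(\sigma)=E\bullet(\id\circ D)$, where $D$ covers the small square and stays in that region, and $E$ avoids the interior of the square. Hence the insertion multiplies $\phi_*e(\sigma)$ by the required automorphism, and it affects no other simplex.
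\end{proof}

\begin{definition}
A \emph{framed gerbe} on $M$ is a based homotopy class $u\colon\PP M\to K$ whose free homotopy class lies in $\hat H^2(M,\G)$. Its \emph{monodromy} is the induced homomorphism $\rho\colon\pi_1M\to Q$. Its \emph{holonomy} around a smooth based map $\phi\colon S\to M$ is the based homotopy class
\begin{equation*}
\hol_u(\phi):=u\circ\phi_\sharp\colon S\to K.
\end{equation*}
For a transport 2-functor $\tra$ and any smooth map $\phi$, the same formula defines $\hol_\tra(\phi)\in[S,K]$.
\end{definition}

The group $Q=\pi_1K$ acts on framed gerbes by changing the frame, and the set of orbits is $\hat H^2(M,\G)$. The next proposition shows that $\hol$ loses no gauge-invariant information about a parameterized surface.

\begin{proposition}\label{prop:surface}
The map $\hat H^2(S,\G)\to[S,K]$, $\tra\mapsto\hol_\tra(\id_S)$, is a bijection. It sends $\phi^*\tra$ to $\hol_\tra(\phi)$.
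\end{proposition}

\begin{proof}
If $U\subseteq S$ is an open disc, $\PP U$ is contractible. So every 2-functor on $\Pt(S)$ is locally equivalent to the constant one. Now apply Proposition \ref{prop:smooth} and Lemma \ref{lem:e}.
\end{proof}

\section{Universal Surface Holonomy}\label{sec:uni}

In this section we extract from $\hol_\tra(\phi)$ the part that is independent of the parameterization. We then compare it with the reduced surface holonomy and with the orbits of the mapping class group.

\subsection{The Universal Property}

Each $q\in Q$ acts on the universal covering of $K$, and so induces homeomorphisms $K_\Gamma\to K_{q\Gamma q^{-1}}$.

\begin{definition}
We denote by $\Guni$ the set of $Q$-orbits of pairs $(\Gamma,c)$, where $\Gamma\subseteq Q$ is a finitely generated subgroup and $c\in H_2(K_\Gamma)$. Let $v\colon S\to K$ be a based representative of $\hol_\tra(\phi)$, let $\Gamma:=v_*(\pi_1S)$, and let $\tilde v\colon S\to K_\Gamma$ be the based lift. The \emph{universal surface holonomy} is
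\begin{equation*}
\UHol_\tra(\phi):=[\Gamma,\tilde v_*[S]]\in\Guni.
\end{equation*}
\end{definition}

Another choice of $v$ changes the pair by an element of $Q$. The groups $H_2(K_\Gamma)$ can be computed from Hopf's exact sequence
\begin{equation}\label{eq:hopf}
H_3(\Gamma)\to A_\Gamma\to H_2(K_\Gamma)\to H_2(\Gamma)\to0.
\end{equation}
The name is justified by the following theorem.

\begin{theorem}\label{th:uni}
Let $\G$ be any Lie 2-group.
\begin{enumerate}[(i)]
\item $\UHol_\tra(\phi)$ depends only on the isomorphism class of $\phi^*\tra$. It does not change when $\phi$ is precomposed with a smooth map $S'\to S$ of degree one.
\item If $\UHol_\tra(\phi)=\UHol_{\tra'}(\phi')$ for $\phi\colon S\to M$ and $\phi'\colon S'\to M'$, then there are a surface $S''$ and smooth maps $f\colon S''\to S$ and $f'\colon S''\to S'$ of degree one with $(\phi\circ f)^*\tra\cong(\phi'\circ f')^*\tra'$.
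\item Every element of $\Guni$ occurs as a value.
\end{enumerate}
Consequently, every function of pairs $(\tra,\phi)$ with the two properties in (i) factors uniquely through $\UHol$.
\end{theorem}

The proof uses the following form of Livingston's argument; compare \cite[Theorem 6.18]{DT}.

\begin{lemma}\label{lem:bordism}
Let $Y$ be a connected CW complex. Let $v\colon S\to Y$ and $v'\colon S'\to Y$ be maps from surfaces that are surjective on $\pi_1$ and satisfy $v_*[S]=v'_*[S']$. Then there are a surface $S''$ and smooth maps $f\colon S''\to S$ and $f'\colon S''\to S'$ of degree one with $v\circ f\simeq v'\circ f'$.
\end{lemma}

\begin{proof}
Oriented bordism agrees with homology in degree two. So $v$ and $v'$ extend to a map $w\colon V\to Y$ on an oriented cobordism from $S$ to $S'$. By forming connected sums we make $V$ connected. Then $V$ has a handle decomposition with only 1-handles, followed by 2-handles. The middle level $S''$ is a surface, and it cuts $V$ into pieces $V_1\supseteq S$ and $V_2\supseteq S'$.

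Relative to $S$, the piece $V_1$ is homotopy equivalent to a wedge of $S$ with circles. As $v$ is surjective on $\pi_1$, we can send each circle to a loop in $S$ that has the same image in $\pi_1Y$. This defines a retraction $r\colon V_1\to S$ with $v\circ r\simeq w|_{V_1}$. Let $f$ be a smooth approximation of $r|_{S''}$. It has degree one, because $S''$ is homologous to $S$ in $V_1$. Defining $f'$ in the same way from $V_2$, we get $v\circ f\simeq w|_{S''}\simeq v'\circ f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uni}]
We have $\hol_\tra(\phi\circ f)=\hol_\tra(\phi)\circ f$. A map of degree one preserves fundamental classes and is surjective on $\pi_1$. Together with Proposition \ref{prop:surface} this gives (i).

In (ii), we can choose the based representatives so that both lift to the same covering $K_\Gamma$, surjectively on $\pi_1$ and with the same homology class. The claim follows from Lemma \ref{lem:bordism} and Proposition \ref{prop:surface}.

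For (iii), represent $c\in H_2(K_\Gamma)$ by a surface. For each of finitely many generators of $\Gamma$, form the connected sum with a torus that maps through a circle onto this generator. This does not change $c$, and the resulting map is surjective on $\pi_1$. By Proposition \ref{prop:surface} its projection to $K$ is the holonomy of a transport 2-functor.
\end{proof}

\begin{example}\
\begin{enumerate}[(a)]
\item For spheres we have $\Gamma=1$ and $H_2(K_1)=A$. So the values lie in $A/Q$, which is the target found in \cite{FMP,Pa}.
\item If $t$ is surjective, then $\Guni=A$. For $\G=\mathrm{AUT}(\mathrm{SU}(2))$ we get $\Guni=\Z_2$, whereas $\Gred$ is trivial.
\item For $\G=\mathrm{AUT}(\U)$ the group $Q=\Z_2$ acts on $A=\U$ by inversion, and \eqref{eq:hopf} gives $H_2(K)=0$. So $\Guni$ is the disjoint union of the interval $\U/\Z_2$ and a point. Again $\Gred$ is trivial.
\end{enumerate}
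\end{example}

\subsection{Reduced Surface Holonomy}

We recall the definition from \cite[Sections 5.1 and 5.2]{SW}. A marking $(x,\mathcal M)$ of a surface of genus $g$ consists of standard generating loops $\alpha_i,\beta_i$ at $x$. We write
\begin{equation*}
(\gamma_1,\dots,\gamma_{4g}):=(\alpha_1,\beta_1,\alpha_1^{-1},\beta_1^{-1},\dots,\alpha_g^{-1},\beta_g^{-1}),\qquad \tau_k:=\gamma_k\circ\dots\circ\gamma_1,\qquad\tau:=\tau_{4g}.
\end{equation*}
The marking is good if it admits a fundamental bigon $\Sigma\colon\tau\Rightarrow\id_x$. We need only one property of such a bigon: $\int\Sigma^*\omega=\int_S\omega$ for all 2-forms $\omega$ \cite[Lemma 5.1.3]{SW}.

The projection $H\to\Gred$ defines a strict 2-functor $\Red\colon\BG\to\mathcal{BB}\Gred$. One replaces $\tra$ by an equivalent 2-functor $\tra_{red}$ for which $\Red\circ\tra_{red}$ is normalized. This means that its unitors and its compositors $c_{\gamma,\gamma^{-1}}$ are trivial. With $F:=\phi^*(\Red\circ\tra_{red})$, the reduced surface holonomy is
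\begin{equation}\label{eq:rhol}
\RHol_\tra(\phi,x,\mathcal M)=F(\Sigma)\cdot\prod_{k=1}^{4g-1}c_{\tau_k,\gamma_{k+1}}\in\Gred.
\end{equation}

Let $\mathrm{red}\colon\Guni\to\Gred$ be the map that evaluates $[\Red]\in H^2(K,\Gred)$ on the image of $c$ in $H_2(K)$.

\begin{theorem}\label{th:red}
For every good marking,
\begin{equation*}
\RHol_\tra(\phi,x,\mathcal M)=\mathrm{red}(\UHol_\tra(\phi)).
\end{equation*}
In particular, the reduced surface holonomy does not depend on the marking, and the mapping class group acts trivially on it.
\end{theorem}

\begin{proof}
We work with normalized chains on $N\Pt(S)$. Let $[\gamma|\gamma']$ be the triangle given by the identity 2-morphism of $\gamma'\circ\gamma$. Its boundary is $[\gamma]+[\gamma']-[\gamma'\circ\gamma]$. Let $[\Sigma]$ be the triangle $\Sigma\colon\id_x\circ\tau\Rightarrow\id_x$, whose boundary is $[\tau]$. Then
\begin{equation*}
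z:=[\Sigma]+\sum_{k=1}^{4g-1}[\tau_k|\gamma_{k+1}]-\sum_{i=1}^g\big([\alpha_i|\alpha_i^{-1}]+[\beta_i|\beta_i^{-1}]\big)
\end{equation*}
is a cycle: the first sum has boundary $\sum_k[\gamma_k]-[\tau]$, and the second has boundary $\sum_k[\gamma_k]$. Since $F$ is normalized, \eqref{eq:rhol} is the value of its cocycle on $z$.

By Lemma \ref{lem:e}, the class of $z$ is an integer multiple of $(e_S)_*[S]$. For an area form $\omega$ we have $\langle[I_\omega],z\rangle=\int\Sigma^*\omega=\int_S\omega$. Comparison with \eqref{eq:area} shows that the integer is $1$. By (N2), $e_S^*[F]$ is the pullback of $[\Red]$ along $\hol_\tra(\phi)$. Hence
\begin{equation*}
\RHol_\tra(\phi,x,\mathcal M)=\langle[F],(e_S)_*[S]\rangle=\langle[\Red],\hol_\tra(\phi)_*[S]\rangle.\qedhere
\end{equation*}
\end{proof}

\subsection{Orbits of the Mapping Class Group}

Invariance under maps of degree one asks for more than invariance under diffeomorphisms. For finite $Q$ the difference disappears in large genus. We write $S_g$ for the surface of genus $g$ and $\mathrm{Mod}(S_g)$ for its mapping class group.

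\begin{theorem}\label{th:finite}
Suppose $Q$ is finite. There is a number $g_0$, depending only on $\G$, such that for all $g\geq g_0$ the universal surface holonomy is a bijection
\begin{equation*}
\hat H^2(S_g,\G)/\mathrm{Mod}(S_g)\cong\Guni.
\end{equation*}
\end{theorem}

\begin{proof}
Fix one of the finitely many subgroups $\Gamma\subseteq Q$. Let $O_g$ be the set of $\pi_1$-surjective maps $S_g\to K_\Gamma$, modulo homotopy and orientation-preserving diffeomorphisms. Let $O_g(c)$ be the subset of those with homology class $c$. By Proposition \ref{prop:surface} it suffices to show that, for large $g$, every $O_g(c)$ has exactly one element.

Precomposition with the collapse of a handle defines maps $O_g(c)\to O_{g+1}(c)$. They are surjective for $g\geq|\Gamma|$. Indeed, by \cite[Proposition 6.16]{DT} every epimorphism $\pi_1S_{g+1}\to\Gamma$ is then trivial on an embedded one-holed torus. That subsurface is homotopy equivalent to a graph, so our map is null-homotopic on it and factors through its collapse up to homotopy.

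The direct limit of the sets $O_g(c)$ is a single point. It is non-empty by the proof of Theorem \ref{th:uni} (iii). Any two elements become equal by Lemma \ref{lem:bordism} and Edmonds' theorem \cite{Ed}, which says that a map of degree one between surfaces is homotopic to a collapse of handles followed by a homeomorphism.

Each $O_g(c)$ is finite. There are finitely many epimorphisms $\pi_1S_g\to\Gamma$. By (N3), the based classes inducing one of them form a torsor for $H^2(S_g,A)\cong A_\Gamma$, which acts by connected sum with spheres. This action changes the homology class through the map $A_\Gamma\to H_2(K_\Gamma)$, whose kernel is finite by \eqref{eq:hopf}. It follows that $O_g(c)$ is a single point for all $g$ beyond some bound $g(c)$.

It remains to make the bound uniform in $c$. The action of $A_\Gamma$ descends to $O_g$, because $\Gamma$ and the orientation-preserving diffeomorphisms act trivially on $A_\Gamma$. So the cardinality of $O_g(c)$ depends only on the image of $c$ in the cokernel $H_2(\Gamma)$. This group is finite.
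\end{proof}

\section{Reconstruction from Surface Holonomy}\label{sec:rec}

We say that two framed gerbes $u$ and $u'$ on $M$ \emph{have the same holonomy} if $\hol_u(\phi)=\hol_{u'}(\phi)$ for all surfaces $S$ and all smooth based maps $\phi\colon S\to M$. In Section \ref{sec:hidden} we describe all such pairs. In Sections \ref{sec:pure} and \ref{sec:explicit} we determine when they are necessarily isomorphic.

\subsection{Hidden Classes}\label{sec:hidden}

Let $Y$ be a connected CW complex with a homomorphism $\rho\colon\pi_1Y\to Q$. We call a class in $H^2(Y,A)$ \emph{hidden} if its pullback along every map from a surface to $Y$ vanishes. The hidden classes form a subgroup $\Hhid(Y,A)$. For a group $\pi$ we write $\Hhid(\pi,A):=\Hhid(B\pi,A)$.

\begin{theorem}\label{th:fibre}
Let $u$ be a framed gerbe on $M$ with monodromy $\rho$. The framed gerbes with the same holonomy as $u$ form a torsor for $\Hhid(\pi_1M,A)$, with coefficients twisted by $\rho$.
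\end{theorem}

For example, if $\pi_1M$ is trivial, free, or the fundamental group of a surface, then holonomy determines the gerbe for every Lie 2-group.

For the proof we describe hidden classes algebraically. If $X'$ is a $Q$-set, we denote by $\U^{X'}$ the module of all functions $X'\to\U$, with $(qf)(x)=f(q^{-1}x)$. Let $X:=\Hom(A,\U)$ be the $Q$-set of all characters of $A$, continuous or not. Evaluation is an embedding of $Q$-modules
\begin{equation*}
j\colon A\to\U^X.
\end{equation*}
Every module homomorphism $A\to\U^{X'}$ factors through $j$, because it is the same as an equivariant map $X'\to X$.

\begin{lemma}\label{lem:hidden}
$\Hhid(Y,A)$ is the kernel of $j_*\colon H^2(Y,A)\to H^2(Y,\U^X)$. The map $Y\to B\pi_1Y$ induces an isomorphism $\Hhid(\pi_1Y,A)\cong\Hhid(Y,A)$.
\end{lemma}

\begin{proof}
Let $Y_X\to Y$ be the covering with fibre $X$. Shapiro's lemma and the divisibility of $\U$ give
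\begin{equation*}
H^2(Y,\U^X)=H^2(Y_X,\U)=\Hom(H_2(Y_X),\U).
\end{equation*}
The group $H_2(Y_X)$ is generated by maps from surfaces. Up to homotopy, such a map is a pair $(v,\chi)$ of a based map $v\colon S\to Y$ and a character $\chi\in X$ that is fixed by $\Gamma:=\rho(v_*\pi_1S)$. For $d\in H^2(Y,A)$, the value of $j_*d$ on this pair is $\chi(\langle v^*d,[S]\rangle)$. Here $\langle-,[S]\rangle\colon H^2(S,A)\to A_\Gamma$ is the Poincar\'e duality isomorphism. The $\Gamma$-fixed characters of $A$ are the characters of $A_\Gamma$, and they separate its points. So $j_*d=0$ if and only if $v^*d=0$ for all $v$.

By the long exact sequence, the kernel of $j_*$ is naturally isomorphic to the cokernel of $H^1(Y,\U^X)\to H^1(Y,\U^X/A)$. These two groups depend only on $\pi_1Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fibre}]
Let $u'$ have the same holonomy as $u$. Tori that map through a loop in $M$ show that $u'$ also has monodromy $\rho$. By (N3), $u'=u+d$ for a unique $d\in H^2(\PP M,A)$, and
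\begin{equation*}
(u+d)\circ\phi_\sharp=u\circ\phi_\sharp+\phi_\sharp^*d.
\end{equation*}
By Lemma \ref{lem:realize}, all the classes $\phi_\sharp^*d$ vanish if and only if $d$ is hidden. By Lemma \ref{lem:hidden}, $\Hhid(\PP M,A)=\Hhid(\pi_1M,A)$.

It remains to see that $u+d$ is a framed gerbe for every hidden $d$. If $U\subseteq M$ is an open ball, then $\PP U$ is simply connected. Since $d$ is pulled back from $B\pi_1M$, it vanishes on $\PP U$, so $u$ and $u+d$ have homotopic restrictions to $\PP U$. The claim follows from (N2) and Proposition \ref{prop:smooth}.
\end{proof}

\subsection{The Reconstruction Theorem}\label{sec:pure}

\begin{definition}
A Lie 2-group \emph{admits reconstruction} if, on every closed manifold, any two framed gerbes with the same holonomy have isomorphic underlying transport 2-functors.
\end{definition}

Recall that a $\Z Q$-submodule $A\subseteq B$ is \emph{pure} if the following holds for all matrices $J\in(\Z Q)^{m\times n}$ and all $a\in A^m$: if $Jy=a$ has a solution in $B^n$, then it has one in $A^n$. Equivalently, all maps $A^m/JA^n\to B^m/JB^n$ are injective. Direct summands are pure.

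\begin{theorem}\label{th:rec}
For a Lie 2-group $\G$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\G$ admits reconstruction.
\item On every manifold with finitely presented fundamental group, framed gerbes with the same holonomy are equal.
\item $A$ is isomorphic to a pure submodule of $\U^{X'}$ for some $Q$-set $X'$.
\item The embedding $j\colon A\to\U^X$ is pure.
\end{enumerate}
If these conditions fail, there are non-isomorphic transport 2-functors on a closed oriented 4-manifold whose pullbacks to every surface are isomorphic.
\end{theorem}

\begin{proof}
The implications (b) $\Rightarrow$ (a) and (d) $\Rightarrow$ (c) are trivial.

For (c) $\Rightarrow$ (b), let $Y$ be the 2-complex of a finite presentation of $\pi_1M$, and let $\rho\colon\pi_1M\to Q$ be given. For every $Q$-module $B$, the cellular cochain complex gives $H^2(Y,B)=B^m/JB^n$. Here $J$ is the image under $\rho$ of the matrix of Fox derivatives of the relators. By purity, $H^2(Y,A)\to H^2(Y,\U^{X'})$ is injective. This map factors through $j_*$, so there are no non-zero hidden classes by Lemma \ref{lem:hidden}. Theorem \ref{th:fibre} gives (b).

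Now suppose that (d) fails. Then $A^m/JA^n\to(\U^X)^m/J(\U^X)^n$ has a non-zero kernel for some matrix $J$. Write $J_{ik}=\sum_{l=1}^rn_{ikl}\,q_l$ with $n_{ikl}\in\Z$ and $q_l\in Q$, and consider the group
\begin{equation*}
\pi:=\Big\langle\, s_1,\dots,s_r,\,y_1,\dots,y_n\;\Big|\;\prod_{k,l}s_l\,y_k^{\,n_{ikl}}s_l^{-1}\quad(1\leq i\leq m)\Big\rangle.
\end{equation*}
Killing the $y_k$ gives a surjection from $\pi$ onto the free group $\mathbb F$ on the $s_l$. Let $\rho$ be its composition with $\mathbb F\to Q$, $s_l\mapsto q_l$. A crossed homomorphism $\delta$ from the free group on all generators to a $Q$-module $B$ satisfies $\delta(s_ly_k^{\nu}s_l^{-1})=\nu\,q_l\,\delta(y_k)$. Hence the 2-complex $Y$ of this presentation has $H^2(Y,B)=B^m/JB^n$ for the given matrix $J$. By Lemma \ref{lem:hidden} there is a class $d\neq0$ in $\Hhid(\pi,A)$.

Choose a closed oriented 4-manifold $M$ with $\pi_1M=\pi$. The space $B\mathbb F$ is a wedge of circles, so $\mathbb F\to Q$ is induced by a unique based homotopy class $b\colon B\mathbb F\to K$. Let $u$ be the composition of $\PP M\to B\mathbb F$ with $b$. It is null-homotopic on $\PP U$ for every open ball $U$, and so is a framed gerbe. By Theorem \ref{th:fibre}, $u+d$ is a framed gerbe with the same holonomy. Their pullbacks to every surface are isomorphic by Proposition \ref{prop:surface}; for maps that are not based, one uses that $\phi_\sharp$ is freely homotopic to a based map.

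Suppose the underlying transport 2-functors were isomorphic. Then $u+d=q\cdot u$ for some $q\in Q$. Comparing monodromies, $q$ centralizes $\rho(\pi)$, which is the image of $\mathbb F$. By the uniqueness of $b$ we get $q\cdot b=b$, and so $q\cdot u=u$. This forces $d=0$, a contradiction. So (a) fails, and the last claim is proved as well.
\end{proof}

\subsection{An Explicit Criterion}\label{sec:explicit}

Purity is a condition on abstract modules. We now use the Lie group structures to evaluate it. A \emph{permutation lattice} for a finite group $W$ is a module $\Z^{X_0}$, where $X_0$ is a finite $W$-set.

\begin{theorem}\label{th:explicit}\
\begin{enumerate}[(i)]
\item If $G$ is connected, then $\G$ admits reconstruction if and only if $A$ is divisible and $G$ acts trivially on $A$.
\item If $\pi_0G$ is finite and $\pi_0A$ is finitely generated, then $\G$ admits reconstruction if and only if
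\begin{enumerate}[(1)]
\item $A$ is connected,
\item the image $W$ of $G$ in $\mathrm{Aut}(A)$ is finite, and
\item the $W$-module $\pi_1A$ is a direct summand of a permutation lattice.
\end{enumerate}
\end{enumerate}
In both cases the conditions imply that holonomy determines framed gerbes on all manifolds, compact or not.
\end{theorem}

The necessity of the conditions is proved in two lemmata.

\begin{lemma}\label{lem:connected}
If $j$ is pure, then $A$ is divisible and the identity component of $G$ acts trivially on $A$.
\end{lemma}

\begin{proof}
We have $\U^X=\Hom(\Z[X],\U)$, where $\Z[X]$ is the free abelian group on $X$. An element $p=\sum n_qq\in\Z Q$ acts as the dual of the operator $p^*:=\sum n_qq^{-1}$ on $\Z[X]$. As $\U$ is divisible, $p\,\U^X$ is the annihilator of $\ker p^*$. Purity gives $pA=A\cap p\,\U^X$. Therefore:
\begin{equation}\label{eq:kernel}
\text{$pA$ depends only on $\ker p^*$; in particular, $pA=A$ if $p^*$ is injective.}
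\end{equation}
Taking for $p$ a positive integer, we see that $A$ is divisible.

Let $\xi$ be an element of the Lie algebra of $G$, and let $D$ be the induced endomorphism of the Lie algebra $\mathfrak a$ of $A$. We claim that $D$ is nilpotent. Suppose it has a complex eigenvalue $\lambda\neq0$. We construct a combination $p$ of elements $\exp(s\xi)$, $s\in\R$, such that $p^*$ is injective and $p$ kills an eigenvector in $\mathfrak a\otimes\C$. This contradicts \eqref{eq:kernel}, because a surjective homomorphism of Lie groups has a surjective differential. There are two cases.

If $\mathrm{Re}\,\lambda=0$, choose $q=\exp(s\xi)$ with $e^{s\lambda}=(3+4\mathrm i)/5$, and put $p:=5q^2-6q+5$. Suppose $p^*v=0$ with $v\neq0$. The span of $v$ and $qv$ is $q$-invariant, and is supported on a finite $q$-invariant subset of $X$. So $q$ has finite order on it. But its eigenvalues there are among $(3\pm4\mathrm i)/5$, which are not algebraic integers. Hence $p^*$ is injective.

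If $\mathrm{Re}\,\lambda\neq0$, let $E:=\{e^{s\lambda}\mid s\in\R\}$. Then $5\in E+E-E-E$. This is clear for real $\lambda$. For non-real $\lambda$ the map $(s_1,s_2)\mapsto e^{s_1\lambda}+e^{s_2\lambda}$ has a regular point, so $E+E-E-E$ contains a neighbourhood of $0$. Being stable under multiplication by the unbounded set $E$, it is all of $\C$. So there are $q_i=\exp(s_i\xi)$ for which $p:=5-q_1-q_2+q_3+q_4$ kills the eigenvector. The triangle inequality for the $\ell^1$-norm on $\Z[X]$ shows that $p^*$ is injective. This proves the claim.

Now let $q=\exp(\xi)$. It is unipotent on $\mathfrak a$, so some power $(q-1)^N$ kills the identity component of $A$. That component contains $(q-1)A$, and hence $(q-1)^{N+1}A=0$. Since $q^{-1}-1$ is a normal operator on $\ell^2(X)$, it has the same kernel as its positive powers. By \eqref{eq:kernel}, $(q-1)A=(q-1)^{N+1}A=0$.
\end{proof}

The next proof starts with the dual of a coflasque resolution in the sense of \cite{CTS}.

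\begin{lemma}\label{lem:lattice}
Let a finite group $W$ act by automorphisms on a compact torus $T$. If $T$ is a pure $\Z W$-submodule of $\U^{X'}$ for some $W$-set $X'$, then $\pi_1T$ is a direct summand of a permutation lattice.
\end{lemma}

\begin{proof}
Choose a finite $W$-stable set $X_0$ of continuous characters of $T$ that contains, for every subgroup $W'\subseteq W$, generators of the group of $W'$-invariant continuous characters. Evaluation is an equivariant embedding of $T$ into the torus $T_0:=\U^{X_0}$.

We first show that $T$ is pure in $T_0$. For each $W'$ the map of coinvariants $T_{W'}\to(T_0)_{W'}$ is injective. Indeed, $T_{W'}$ is a compact Lie group, its points are separated by the $W'$-fixed elements of $X_0$, and each of these extends to an invariant character of $T_0$. Consequently every $W'$-invariant character of $T$, continuous or not, extends to a $W'$-invariant character of $T_0$.

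Now take a point $x$ in each orbit of $X'$, with stabilizer $W'$. Evaluation at $x$ is a $W'$-invariant character of $T$; let $\chi_x$ be an invariant extension to $T_0$. Then $f\mapsto(wx\mapsto\chi_x(w^{-1}f))$ is a module homomorphism $T_0\to\U^{X'}$ that extends the given embedding of $T$. So a linear system over $T$ that is solvable in $T_0$ is solvable in $\U^{X'}$, and hence in $T$.

Let $C:=T_0/T$ and $n:=|W|$. We have an exact sequence of lattices
\begin{equation}\label{eq:lattices}
0\to\pi_1T\to\Z^{X_0}\to\pi_1C\to0.
\end{equation}
The $n$-torsion $C[n]$ is a finite module, so it has a finite presentation, with some relation matrix $J$. Lift its generators to a tuple $y$ in $T_0$. Then $Jy$ has entries in $T$, and by purity $Jy=Ja$ for a tuple $a$ in $T$. Thus $y-a$ defines an equivariant section of $T_0[n]\to C[n]$. In other words, \eqref{eq:lattices} splits modulo $n$.

Since $\pi_1C$ is a free abelian group, this splitting lifts to a $\Z$-linear section $s\colon\pi_1C\to\Z^{X_0}$. We have $wsw^{-1}\equiv s$ modulo $n$ for all $w\in W$. So the average $\frac1n\sum_w wsw^{-1}$ is integral, and it is an equivariant section of \eqref{eq:lattices}.
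\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Suppose $\G$ admits reconstruction, so that $j$ is pure by Theorem \ref{th:rec}. In case (i), Lemma \ref{lem:connected} is the claim. In case (ii) it gives (1), because a finitely generated divisible abelian group is trivial, and it gives (2).

Under (1) and (2) we have $A=\mathfrak a/\pi_1A$. A $W$-invariant complement $V$ of the span of $\pi_1A$ in $\mathfrak a$ gives a decomposition of modules $A=T\times V$, where $T=\pi_1A\otimes\U$ is a compact torus. If $j$ is pure, the summand $T$ is pure in $\U^X$. This also holds over $\Z W$, since $Q$ acts on $A$ and on $X$ through $W$. Lemma \ref{lem:lattice} gives (3).

For the converse we show that $A$ is a direct summand of some $\U^{X'}$. Then $j_*$ is injective for every space $Y$, and all remaining claims follow from Lemma \ref{lem:hidden} and Theorem \ref{th:fibre}.

In case (i), $Q$ acts trivially on $A$ and $X$, and $j$ splits because $A$ is divisible. In case (ii), condition (3) shows that $T$ is a direct summand of some $\U^{X_0}$. The vector space $V$ is a direct summand of the module of all functions $W\to V$, via $v\mapsto(w\mapsto w^{-1}v)$ and $f\mapsto\frac1{|W|}\sum_wwf(w)$. As a divisible abelian group, $V$ is a direct summand of $\U^Z$ for some set $Z$. So the module $V$ is a direct summand of $\U^{W\times Z}$, and we take $X':=X_0\sqcup(W\times Z)$.
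\end{proof}

\begin{example}\
\begin{enumerate}[(a)]
\item The conditions of Theorem \ref{th:explicit} (ii) hold for circle gerbes. They also hold when the symmetric group $G$ permutes the factors of $H=\U^n$, with $t$ trivial.
\item $\mathrm{AUT}(\mathrm{SU}(2))$ has $A=\Z_2$ and violates (1). The Poincar\'e 2-group, with $G=\mathrm{SO}(3,1)$, $H=\R^4$ and $t$ trivial, violates (2).
\item $\mathrm{AUT}(\U)$ satisfies (1) and (2) but not (3). Here $H^1(W,\pi_1A)=\Z_2$, whereas $H^1(W,-)$ vanishes on permutation lattices.
\end{enumerate}
\end{example}

\begin{example}
Reconstruction can fail in dimension three with $G$ and $H$ contractible. Let $G=\R_{>0}$ act on $H=\R$ by multiplication, with $t$ trivial. Let $M$ be the mapping torus of a matrix in $\mathrm{SL}_2(\Z)$ with eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. Let $\rho\colon\pi_1M\to\Z\to G$ send the generator of $\Z$ to $\lambda$. The Wang sequence shows that $H^2(M,A)\cong\R$, and that these classes vanish on the fibre torus.

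All of them are hidden. If $\rho$ is non-trivial on a surface $S$, then $H^2(S,A)=0$ by Poincar\'e duality. Otherwise the surface lifts to the infinite cyclic covering of $M$, which retracts onto the fibre. Since $\rho$ factors through the free group $\Z$, the end of the proof of Theorem \ref{th:rec} produces two non-isomorphic transport 2-functors on $M$ with the same holonomy.
\end{example}

\end{document}
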